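# A short proof of convergence for volume preserving mean curvature flow in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabezas-Rivas and Miquel proved that volume preserving mean curvature flow takes every compact horospherically convex hypersurface of hyperbolic space exponentially fast to a geodesic sphere. We give a short proof. At each point we compare the largest inscribed tangent ball with the smallest enclosing tangent ball. Conservation of volume places the curvature of the limit sphere between their curvatures, and the maximum principle closes the gap exponentially. This one estimate gives the curvature bound, the limit shape and an explicit rate.

## 1. Introduction

Let $n\ge1$ and let $\mathbb H$ be hyperbolic space of dimension $n+1$ and curvature $-1$. Any other negative curvature reduces to this one by rescaling length and time. The volume preserving mean curvature flow is
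$$
\partial_tX=(\phi-H)\nu,\qquad \phi(t)=\frac1{|M_t|}\int_{M_t}H. \tag{1}
$$
Here $M_t=X_t(M)$, $\nu$ is the outer unit normal, and $H=\kappa_1+\dots+\kappa_n$ is the sum of the principal curvatures. A compact domain, or its boundary, is *h-convex* (convex by horospheres) if every boundary point lies on the boundary of a horoball containing the domain.

**Theorem.** *Let $X_0:M\to\mathbb H$ be a smooth embedding of a closed connected $n$-manifold onto the boundary of a compact h-convex domain $\Omega_0$. Let $R$ be the radius of a ball with the same volume as $\Omega_0$, and put*
$$a=\coth R,\qquad \mu=n(a-1).$$

*(a) The flow (1) has a unique smooth solution starting at $X_0$, defined for all $t\ge0$.*

*(b) Each $X_t$ is an embedding onto an h-convex hypersurface.*

*(c) There is an embedding $X_\infty$ of $M$ onto a geodesic sphere of radius $R$ such that $\|X_t-X_\infty\|_{C^m}\le C_me^{-\mu t}$ for every $m$.*

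With an unspecified rate, this is the main theorem of Cabezas-Rivas and Miquel [CM]. Its Euclidean predecessors are due to Gage [G] and Huisken [H2].

### Previous proofs

The proof in [CM] has five stages:

1. The tensor maximum principle preserves h-convexity.
2. Theorems of Borisenko and his coauthors on h-convex bodies bound the inradius and the diameter.
3. A barrier keeps a fixed ball inside the hypersurface for a definite time. Tso's auxiliary function [T] then bounds the curvature.
4. Decay of area, interpolation and Alexandrov's theorem give subsequential convergence to a sphere, up to isometries.
5. The centre manifold analysis of Escher and Simonett [ES] gives exponential convergence.

Later proofs cover more general speeds and mainly change the last two stages. Bertini and Pipoli [BP] replace stage 5 by an estimate for $\prod(\kappa_i-1)/(H-n)^n$. Theirs is the most elementary proof of the full theorem that I know. Makowski [M] treats strictly h-convex data by curvature pinching, Tso's method and a Harnack inequality. Andrews and Wei [AW] use Alexandrov reflection and linearization, and Andrews, Chen and Wei [ACW] treat hypersurfaces of positive sectional curvature. All of these use radius bounds and Tso's method, as does recent work on related flows [Z].

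### What is new

Let $\overline k$ and $\underline k$ be the curvatures of the largest inscribed and the smallest enclosing ball tangent at a given point of $M_t$. Every $\kappa_i$ lies in $[\underline k,\overline k]$. Since volume is preserved, so does the constant $a$. We prove that
$$
e^{\mu t}\max_{M_t}\frac{\overline k-\underline k}{\underline k-1}\quad\text{is finite and nonincreasing for }t>0.
$$
Thus $|\kappa_i-a|\le Ce^{-\mu t}$, before we even know that the flow exists for all time. This estimate replaces all five stages. It leaves only the routine derivative estimates and continuation argument, which the earlier proofs also need. The rate $\mu$ is explicit, though we do not claim it is optimal.

The two-point method for tangent balls is due to Andrews [A] and Andrews, Langford and McCoy [ALM]. It was extended to space forms in [AHLW], and Andrews and Langford [AL] combined it with a blow-up argument to prove convergence of contracting flows. Those papers concern flows without a constraint. To my knowledge, the monotonicity above and its combination with the volume constraint are new.

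### Background used

We use only the following standard results, and no lemma of [CM].

* A smooth closed embedded hypersurface with $H>0$ has a unique smooth solution of (1) for a short time. See [H2] and [BP, §2].
* The equations of Gauss and Codazzi, and their consequence, Simons' identity [H1], stated below.
* On a closed connected manifold with a smooth time-dependent metric, the linear heat equation with smooth initial data has a smooth solution. If the data are nonnegative and not identically zero, the solution is positive for $t>0$.

## 2. Evolution equations

Let $[0,T)$ be the maximal interval on which the solution exists and is embedded. Then $M_t$ bounds a compact domain $\Omega_t$. Its volume is constant, because the speed $f=\phi-H$ has mean zero.

View $\mathbb H$ as the upper sheet of $\langle P,P\rangle=-1$ in Minkowski space, so that $\cosh d(P,P')=-\langle P,P'\rangle$. We identify tangent vectors of $M$ with their images under $dX$. Let $g,h,L$ be the metric, second fundamental form and Weingarten map, and write $\Box=\partial_t-\Delta$. We have
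$$
d\nu=dX\circ L,\qquad \nabla^2X=gX-h\nu. \tag{2}
$$
With the Codazzi equation these give
$$\Delta X=nX-H\nu,\qquad \Delta\nu=\nabla H+HX-|L|^2\nu.$$
Differentiating $\langle\nu,\nu\rangle=1$ and $\langle\nu,X\rangle=\langle\nu,dX\rangle=0$ in time gives $\partial_t\nu=\nabla H+fX$. Hence
$$
\Box X=\phi\nu-nX,\qquad \Box\nu=|L|^2\nu+(\phi-2H)X. \tag{3}
$$

We also have $\partial_tg=2fh$. Differentiating the first equation of (2) in time gives $\partial_tL=\nabla^2H-f(L^2-I)$. Subtracting Simons' identity
$$\Delta L=\nabla^2H+H(L^2+I)-(|L|^2+n)L,$$
we obtain
$$
\Box L=Q(L),\qquad\text{where}\quad Q(k)=(|L|^2+n)k-2H-\phi\,(k^2-1). \tag{4}
$$

## 3. Tangent balls

Fix $(x,t)$, with position $X$ and normal $\nu$. For $k\in\mathbb R$ put
$$V=\nu-kX,\qquad B_k=\{P\in\mathbb H:\langle V,P\rangle\le k\}.$$
The outer unit normal of $B_k$ at a boundary point $P$ is $V+kP$. Thus $\partial B_k$ is the complete totally umbilic hypersurface through $X$ with normal $\nu$ and principal curvatures $k$. It is a sphere, horosphere, equidistant hypersurface or hyperplane, so each of its two sides is connected. The set $B_1$ is a horoball. The set $B_k$ is compact exactly when $k>1$, and is then a ball of radius $\operatorname{arcoth}k$.

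For $y\ne x$ write $Y=X(y,t)$ and define
$$D=-1-\langle X,Y\rangle=\tfrac12\langle X-Y,X-Y\rangle>0,\qquad K(x,y,t)=-\frac{\langle\nu,Y\rangle}{D}.$$
Then
$$\langle V,Y\rangle-k=D\,(k-K). \tag{5}$$
Set
$$\underline k(x,t)=\inf_{y\ne x}K(x,y,t),\qquad \overline k(x,t)=\sup_{y\ne x}K(x,y,t).$$

If $y=x+se$ in local coordinates, with $|e|=1$, then Taylor's formula and (2) give $K=h(e,e)/g(e,e)+O(s)$, locally uniformly in $(x,t)$. So $K$ extends continuously to the compact space obtained from $M\times M$ by replacing each point $(x,x)$ with the sphere of directions at $x$. It follows that $\underline k$ and $\overline k$ are continuous, and that each is attained at a point $y\ne x$ or at a direction $e$. Moreover,
$$\underline k\le\kappa_i\le\overline k. \tag{6}$$

**Lemma 1.** *At every point, $B_{\overline k}\subset\Omega_t\subset B_{\underline k}$ and*
$$\underline k\le a\le\overline k. \tag{7}$$
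*The domain $\Omega_t$ is h-convex if and only if $\underline k(\cdot,t)\ge1$.*

*Proof.* If $k\le\underline k$, then by (5) the connected set $\mathbb H\setminus B_k$ misses $M_t$. It contains the points just outside $\Omega_t$ on the normal geodesic at $X$, so it misses $\Omega_t$. Conversely, $\Omega_t\subset B_k$ implies $k\le\underline k$ by (5). This proves the second inclusion. It also proves the last assertion, since $B_1$ is the only possible supporting horoball at $X$.

In the same way, the interior of $B_{\overline k}$ is connected, misses $M_t$ and meets $\Omega_t$. So $B_{\overline k}\subset\Omega_t$.

Now compare volumes. The set $B_{\overline k}$ is a ball of radius at most $R$. Either $\underline k\le1$, or $B_{\underline k}$ is a ball of radius at least $R$. This gives (7). ∎

The next lemma says that $\underline k$ is a supersolution and $\overline k$ a subsolution of $\Box k=Q(k)$. As these functions need not be smooth, we use Calabi's device of smooth touching functions [C].

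**Lemma 2.** *Let $0<t_0<T$, and let $k_0$ be either $\underline k(x_0,t_0)$ or $\overline k(x_0,t_0)$. Near $(x_0,t_0)$ there is a smooth function $k$ with $\underline k\le k\le\overline k$ and $k(x_0,t_0)=k_0$, such that at $(x_0,t_0)$*
$$\Box k\ge Q(k)\ \text{ in the first case},\qquad \Box k\le Q(k)\ \text{ in the second}.$$

*Proof.* Suppose first that $k_0$ is attained at a direction $e$. Then $e$ extremizes $h(e,e)/g(e,e)$, so $Le=k_0e$. Extend $e$ by $g(t_0)$-parallel transport along geodesics from $x_0$, independently of time, and put $k=g(Le,e)/g(e,e)$. At $(x_0,t_0)$ the terms containing $\partial_tg$ cancel, because $e$ is an eigenvector. So (4) gives $\Box k=Q(k)$ there.

Now suppose that $k_0$ is attained at $y_0\ne x_0$, with position $Y$ and normal $\nu'$. We use the reflection exchanging the two points, as in Brendle [B]:
$$\rho(\xi)=\xi-D^{-1}\langle\xi,X-Y\rangle(X-Y).$$
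It is a linear isometry of Minkowski space with $\rho X=Y$. It fixes $V=\nu-k_0X$, since $\langle V,X\rangle=\langle V,Y\rangle=k_0$. By Lemma 1, one of $\Omega_{t_0}$ and $B_{k_0}$ contains the other. Their outer normals therefore agree at the common boundary point $Y$:
$$\nu'=V+k_0Y=\rho\nu.$$
Thus $\rho$ takes an orthonormal principal frame $e_i$ at $x_0$ to an orthonormal tangent frame $\rho e_i$ at $y_0$.

Take $g(t_0)$-normal coordinates at $x_0$ and $y_0$ with these frames. Let $y(x)$ be the point near $y_0$ with the same coordinates as $x$. Near $(x_0,t_0)$ define
$$Y(x,t)=X(y(x),t),\qquad k(x,t)=K(x,y(x),t),\qquad V=\nu-kX.$$
Then $\underline k\le k\le\overline k$, and (5) gives the identity
$$\langle V,X-Y\rangle\equiv0. \tag{8}$$

From here on we evaluate at $(x_0,t_0)$. At the centre of normal coordinates $\Delta=\sum\partial_i^2$. Since $\phi$ is the same at both points, (3) gives
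$$\nabla_iY=\rho e_i,\qquad \Box Y=\phi\nu'-nY=\rho(\Box X).$$
Hence $\nabla_i(X-Y)$ and $\Box(X-Y)$ are multiples of $X-Y$. Applying $\nabla_i$ to (8), and then applying $\Box$ to (8), we find in turn
$$\langle\nabla_iV,X-Y\rangle=0,\qquad \langle\Box V,X-Y\rangle=0. \tag{9}$$
By (2) and (3),
$$
\begin{aligned}
\nabla_iV&=(\kappa_i-k)e_i-(\nabla_ik)X,\\
\Box V&=(|L|^2-k\phi)\nu+(\phi-2H+nk-\Box k)X+2\nabla k.
\end{aligned}
$$
Insert these in (9), using $\langle X,X-Y\rangle=D$ and $\langle\nu,X-Y\rangle=kD$. The result is
$$D\,\nabla_ik=(k-\kappa_i)\langle e_i,Y\rangle,\qquad D\,\Box k=D\,Q(k)-2\langle\nabla k,Y\rangle.$$
Therefore
$$\Box k=Q(k)+\frac2{D^2}\sum_i(\kappa_i-k)\langle e_i,Y\rangle^2.$$
By (6), the sum has the required sign in both cases. ∎

## 4. The main estimate

Put $u=\underline k-1$ and $v=\overline k-1$. Expanding (4) gives
$$Q(1+z)=|L-I|^2+bz-\phi z^2,\qquad b=|L|^2+n-2\phi.$$
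So near any given point with $t>0$, Lemma 2 supplies smooth functions $\tilde u,\tilde v$, both lying between $u$ and $v$. At the given point they satisfy $\tilde u=u$, $\tilde v=v$ and
$$
\Box\tilde u\ge|L-I|^2+bu-\phi u^2,\qquad \Box\tilde v\le|L-I|^2+bv-\phi v^2. \tag{10}
$$

**Proposition 3.** *For $0<t<T$ we have $u>0$, and $e^{\mu t}\max_M(v/u-1)$ is nonincreasing.*

*Proof. Positivity.* By Lemma 1, $u\ge0$ at $t=0$. Also $u>0$ at a point where $M_0$ touches an enclosing geodesic ball. Choose a smooth $w_0\not\equiv0$ with $0\le w_0\le u(\cdot,0)$.

Fix $t_1<T$, put $c=b-\phi u$, and choose $C>0$ with $|c|\le C$ on $M\times[0,t_1]$. Let $w$ solve $\Box w=-Cw$ with initial value $w_0$. Then $w>0$ for $t>0$, so it suffices to show $u\ge w$.

If this fails, $e^{-2Ct}(u-w)$ has a negative minimum on $M\times[0,t_1]$, attained at a positive time. The function $e^{-2Ct}(\tilde u-w)$ has a local minimum at the same point. There, by (10),
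$$2C(u-w)\ge\Box(\tilde u-w)\ge cu+Cw\ge c(u-w)\ge C(u-w).$$
This contradicts $u-w<0$.

*Monotonicity.* Put $q=v/u\ge1$. If the assertion fails, then on some $M\times[t_1,t_2]$ with $t_1>0$ the function $e^{\mu t}(q-1)$ attains a positive maximum at a time later than $t_1$. Near that point $\tilde q=\tilde v/\tilde u\le q$, with equality at the point. So there
$$\nabla\tilde q=0,\qquad \Box\tilde q\ge-\mu(q-1).$$
On the other hand, (10) gives
$$
u\,\Box\tilde q=\Box\tilde v-q\,\Box\tilde u\le(1-q)|L-I|^2-\phi\,(v^2-uv)\le-\phi\,uv\,(q-1).
$$
Hence $\phi v\le\mu$. But $\phi>n$, since all $\kappa_i\ge1+u>1$, and $v\ge a-1$ by (7). So $\phi v>n(a-1)=\mu$, a contradiction. ∎

In particular, every $M_t$ is h-convex. From now on, constants may depend on the solution but not on $t\in[0,T)$.

By (6) and (7), both $\kappa_i$ and $a$ lie in $[\underline k,\overline k]$, and $u\le a-1$. Apply Proposition 3 from a fixed positive time onward, and use compactness before that time. Since $\overline k-\underline k=u(q-1)$ for $t>0$, we obtain
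$$
|\kappa_i-a|\le\overline k-\underline k\le Ce^{-\mu t}\qquad\text{on }M\times[0,T). \tag{11}
$$

## 5. Proof of the theorem

The remaining arguments are standard; compare [H2, §4] and [Ha, §§13–14]. We include them to show that the rate in (11) passes to all derivatives.

**Step 1: derivatives of curvature.** Put $E=L-aI$ and $U_m=|\nabla^mE|^2$. We show by induction that $U_m\le C_me^{-2\mu t}$. The case $m=0$ is (11), which also gives $|\phi-na|\le Ce^{-\mu t}$.

Suppose the bound holds for all orders less than $m$, where $m\ge1$. We claim that
$$\Box U_j\le-2U_{j+1}+C(U_j+e^{-2\mu t}),\qquad 0\le j\le m. \tag{12}$$
For $j=0$, note that $\Box E=Q(L)$ is a polynomial in $(L,\phi)$ which vanishes at $(aI,na)$. It is therefore $O(e^{-\mu t})$.

For $j\ge1$, differentiate (4) and commute derivatives, using $\partial_tg=2fh$ and the Gauss equation. This writes $\Box\nabla^jE$ as a sum, with bounded coefficients, of contractions of
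$$\nabla^{i_1}E\otimes\dots\otimes\nabla^{i_p}E,\qquad 1\le p\le3,\quad i_1+\dots+i_p=j.$$
By the induction hypothesis, each term has norm at most $C(|\nabla^jE|+e^{-\mu t})$. The time derivative of the metric contributes at most $CU_j$ to $\Box U_j$. This proves (12).

Let $G=U_m+NU_{m-1}$, where $2N\ge C+3\mu$ and $C$ is the constant in (12). Since $U_{m-1}=O(e^{-2\mu t})$, (12) gives
$$\Box G\le-3\mu G+C'e^{-2\mu t}.$$
By the maximum principle, $e^{2\mu t}G$ is bounded. This completes the induction.

**Step 2: a smooth limit as $t\to T$, whether $T$ is finite or not.** By Step 1, $f$ and all its covariant derivatives are $O(e^{-\mu t})$. The same then holds for $\partial_tg=2fh$ and for the tensor $\partial_t\Gamma$, where $\Gamma$ denotes the Christoffel symbols. Integrating in time shows that the metrics $g(t)$ are uniformly equivalent and that $M_t$ stays in a compact subset of $\mathbb H$.

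Differentiating (2) now bounds all covariant derivatives of $\nu$, regarded as a map to $\mathbb R^{n+2}$. So all covariant derivatives of $\partial_tX=f\nu$ are $O(e^{-\mu t})$.

Fix a finite atlas of relatively compact charts. The coordinate derivatives of order $m$ of a tensor are controlled by its covariant derivatives of order at most $m$ and the coordinate derivatives of $\Gamma$ of order less than $m$. Apply this to $\partial_t\Gamma$ and integrate in time. By induction, all coordinate derivatives of $\Gamma$ are bounded.

It follows that $\|\partial_tX\|_{C^m}\le C_me^{-\mu t}$. Hence $X_t$ converges smoothly to a map $X_T$, with
$$\|X_t-X_T\|_{C^m}\le C_me^{-\mu t}. \tag{13}$$
The limit is an immersion, because the metrics are uniformly equivalent.

**Step 3: the limit is embedded.** By (7) and (11), $\overline k$ is bounded. So by Lemma 1 every $\Omega_t$ contains a ball of a fixed radius $2r>0$. Since $X_t$ converges uniformly, a single ball of radius $r$, with centre $o$, lies in $\Omega_t$ for all $t$ near $T$.

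By convexity, the tangent hyperplanes of these $M_t$ have distance at least $r$ from $o$, and this persists at $t=T$. Thus $X_t$, followed by radial projection from $o$, is a local diffeomorphism $M\to S^n$ for these $t$ and for $t=T$. It is therefore a covering. It has one sheet for $t<T$ by convexity, and hence also for $t=T$ by homotopy invariance of the degree. So $X_T$ is an embedding.

**Step 4: conclusion.** Suppose $T<\infty$. The embedding $X_T$ has $H\ge n$, so short-time existence continues the flow by embeddings beyond $T$. The continuation is smooth across $T$, because (1) expresses time derivatives through spatial ones. This contradicts maximality. Thus $T=\infty$, and uniqueness follows from short-time uniqueness. This proves (a), and (b) follows from Proposition 3 and Lemma 1.

By (11), the limit $X_\infty$ has $L=aI$. By (2), the point
$$p=\cosh R\;X_\infty-\sinh R\;\nu_\infty\in\mathbb H$$
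is then constant on $M$, and $-\langle p,X_\infty\rangle=\cosh R$. So $X_\infty$ embeds $M$ in the sphere of radius $R$ about $p$. The image is open and closed, hence is the whole sphere. By the definition of $R$, this sphere encloses the same volume as $M_0$. Together with (13), this proves (c). ∎

## References

[A] B. Andrews, *Noncollapsing in mean-convex mean curvature flow*, Geom. Topol. 16 (2012); arXiv:1108.0247.

[ACW] B. Andrews, X. Chen, Y. Wei, *Volume preserving flow and Alexandrov–Fenchel type inequalities in hyperbolic space*, J. Eur. Math. Soc. 23 (2021); arXiv:1805.11776.

[AHLW] B. Andrews, X. Han, H. Li, Y. Wei, *Non-collapsing for hypersurface flows in the sphere and hyperbolic space*, Ann. Sc. Norm. Super. Pisa 14 (2015); arXiv:1206.6240.

[AL] B. Andrews, M. Langford, *Two-sided non-collapsing curvature flows*, Ann. Sc. Norm. Super. Pisa 15 (2016); arXiv:1310.0717.

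[ALM] B. Andrews, M. Langford, J. McCoy, *Non-collapsing in fully non-linear curvature flows*, Ann. Inst. H. Poincaré C 30 (2013); arXiv:1109.2200.

[AW] B. Andrews, Y. Wei, *Quermassintegral preserving curvature flow in hyperbolic space*, Geom. Funct. Anal. 28 (2018); arXiv:1708.09583.

[B] S. Brendle, *Embedded minimal tori in $S^3$ and the Lawson conjecture*, Acta Math. 211 (2013).

[BP] M. C. Bertini, G. Pipoli, *Volume preserving non-homogeneous mean curvature flow in hyperbolic space*, Differential Geom. Appl. 54 (2017); arXiv:1612.05288.

[C] E. Calabi, *An extension of E. Hopf's maximum principle with an application to Riemannian geometry*, Duke Math. J. 25 (1958).

[CM] E. Cabezas-Rivas, V. Miquel, *Volume preserving mean curvature flow in the hyperbolic space*, Indiana Univ. Math. J. 56 (2007); arXiv:math/0611216.

[ES] J. Escher, G. Simonett, *The volume preserving mean curvature flow near spheres*, Proc. Amer. Math. Soc. 126 (1998).

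[G] M. Gage, *On an area-preserving evolution equation for plane curves*, Contemp. Math. 51 (1986).

[Ha] R. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982).

[H1] G. Huisken, *Contracting convex hypersurfaces in Riemannian manifolds by their mean curvature*, Invent. Math. 84 (1986).

[H2] G. Huisken, *The volume preserving mean curvature flow*, J. Reine Angew. Math. 382 (1987).

[M] M. Makowski, *Mixed volume preserving curvature flows in hyperbolic space*, arXiv:1208.1898.

[T] K. Tso, *Deforming a hypersurface by its Gauss–Kronecker curvature*, Comm. Pure Appl. Math. 38 (1985).

[Z] X. Zhang, *Curvature measures and volume preserving flows in h-convex geometry*, arXiv:2610.18423.
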